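\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Proof{\noindent{\it Proof -- }}
\def\Lie{{\rm Lie}}
\def\Sym{{\bf Sym}}
\def\SG{{\mathfrak S}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\DD{{\sf D}}
\def\cc{{\sf c}}
\def\maj{{\rm maj}}
\def\Des{{\rm Des}}
\def\<{\langle}
\def\>{\rangle}

\title[A four-term relation for Lie idempotents]{A four-term relation for the Lie idempotents of the descent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all linear combinations of the Poincar\'e-Birkhoff-Witt basis of the Lie module which belong to the descent algebra. Over any commutative ring, the condition is that the coefficients be a function of an unrooted bicoloured tree satisfying a four-term relation. In characteristic zero, the solutions are parametrized by the Lie polynomials in two letters. They are spanned by explicit quasi-idempotents $\DD_{\lambda\mu}$ with nonnegative integer coefficients, among which the refined Catalan idempotents of Menous, Novelli and Thibon are the case $\mu=0$.
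\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

An element of the group algebra of $\SG_n$ is a Lie idempotent when it projects the words of length $n$ onto the free Lie algebra. If permutations are written as words, such an element lies in the Lie module $\Lie(n)$, the span of the complete bracketings of the letters $1,\ldots,n$. The idempotents of Dynkin, Solomon and Klyachko also lie in the descent algebra $\Sigma_n$, and the theory of noncommutative symmetric functions identifies $\Lie(n)\cap\Sigma_n$ with the primitive elements of $\Sym_n$ \cite{NCSF1,NCSF2}. This describes them as sums of words. It does not say how to write them with brackets.

Call a bracketing \emph{admissible} if each of its brackets has its smallest letter in the left factor and its largest letter in the right one. The admissible bracketings form the Poincar\'e-Birkhoff-Witt (PBW) basis of $\Lie(n)$ \cite{ST}. For a complete binary tree $t$, let $\cc_t$ be the sum of those of shape $t$.

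Bandiera and Sch\"atz \cite{BS} expanded the Solomon idempotent on the $\cc_t$. Foissy, Menous, Novelli and Thibon \cite{FMNT} did the same for the Catalan idempotents of \cite{MNT13}, and proved that $\Lie(n)\cap\Sigma_n$ is contained in a preLie subalgebra of the span of the $\cc_t$. Chapoton \cite{Cha} obtained Lie idempotents from flows on rooted trees. More recently, Menous, Novelli and Thibon \cite{MNT} found by a Birkhoff factorization one multiplicity-free sum $\DD_\lambda$ of the $\cc_t$ in $\Sigma_n$ for each partition $\lambda$ of $n-1$. These results give necessary conditions and examples. They leave open which combinations of the $\cc_t$ belong to the descent algebra, and the $\DD_\lambda$ are far from spanning $\Lie(n)\cap\Sigma_n$, whose dimension is close to $2^n/n$.

We answer this question completely. Joining the two extreme leaves below each internal node of $t$ produces an unrooted bicoloured tree $B(t)$. Our main result, Theorem \ref{th:main}, is that the Lie elements of $\Sigma_n$ are exactly the sums $\sum_t\omega(B(t))\,\cc_t$ in which $\omega$ satisfies
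\begin{equation}\label{eq:4T}
\omega(H-e_1)+\omega(H-e_3)=\omega(H-e_2)+\omega(H-e_4)
\end{equation}
for every connected bicoloured graph $H$ whose only cycle is a square $e_1e_2e_3e_4$. This holds over any commutative ring. That $\DD_\lambda$ belongs to $\Sigma_n$ becomes a one-line verification.

We then solve \eqref{eq:4T} in characteristic zero, in two ways. Theorem \ref{th:two} parametrizes the solutions by the Lie polynomials in two letters, and reads the PBW expansion of any Lie idempotent of $\Sigma_n$ on the corresponding polynomial. Theorem \ref{th:span} extends the $\DD_\lambda$ to a family $\DD_{\lambda\mu}$ with nonnegative integer coefficients which spans all the solutions. Finally, we return to the classical idempotents, and obtain a product formula for that of Klyachko.

Several tools are borrowed. The pairing of graphs with brackets is that of Sinha and Walter \cite{SW}. The trees $B(t)$ are the noncrossing alternating trees of Gelfand, Graev and Postnikov \cite{GGP}, with the labels removed. The cycle rule of Lemma \ref{lem:cycle} is F\'eray's cyclic inclusion-exclusion \cite{Fer}, which he used to describe the linear relations between the quasi-symmetric functions of arbitrary acyclic graphs. What we need from these works is proved below.

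\section{Oriented trees and the Lie module}

In this section and the next one, $\KK$ is a commutative ring.

\subsection{A pairing}
Let $U$ be a finite set of positive integers, and let $\Lie(U)$ be the $\KK$-span of the complete bracketings of its elements. We write $\pi=\sum_u\pi_u u$, the sum being over the words $u$ which contain each element of $U$ once. For a directed graph $G$ on $U$, let $L(G)$ be the set of such words in which $i$ precedes $j$ for every arc $i\to j$, and set
\begin{equation}
\<G,\pi\>=\sum_{u\in L(G)}\pi_u .
\end{equation}
Connectedness, trees and cycles always refer to the underlying undirected graph.

\begin{lemma}\label{lem:pair}
(a) If $G$ is disconnected, then $\<G,\pi\>=0$ for all $\pi\in\Lie(U)$.

(b) Let $G$ be a tree on $U=U'\sqcup U''$, and let $\pi'\in\Lie(U')$, $\pi''\in\Lie(U'')$. If a single arc joins $U'$ and $U''$, then
\[
\<G,[\pi',\pi'']\>=\pm\<G|_{U'},\pi'\>\<G|_{U''},\pi''\>,
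\]
with the sign $+$ when this arc starts in $U'$. Otherwise, the pairing is zero.
\end{lemma}

\Proof For any $G$, the pairing $\<G,\pi'\pi''\>$ is $\<G|_{U'},\pi'\>\<G|_{U''},\pi''\>$ if no arc goes from $U''$ to $U'$, and zero otherwise. We prove (a) by induction, for $\pi=[\pi',\pi'']$. If one of the two restrictions is disconnected, both terms of the bracket give zero. If both are connected, no arc joins them, and the two terms cancel. For (b), both restrictions of a tree are connected exactly when a single arc joins them. \qed

\begin{lemma}\label{lem:cycle}
Let $\pi\in\Lie(U)$.

(a) Reversing an arc of a tree $G$ changes the sign of $\<G,\pi\>$.

(b) Let $H$ be connected with a single cycle. Choose a direction along the cycle, and let $C^+$ be the set of its arcs which follow this direction. Then
\begin{equation}\label{eq:cycle}
\<H,\pi\>=\sum_{e\in C^+}\<H-e,\pi\>.
\end{equation}
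\end{lemma}

\Proof (a) If $G'$ is obtained by reversing $e$, then $L(G)\sqcup L(G')=L(G-e)$, and $G-e$ is disconnected.

(b) Reversing all the arcs of $C^+$ creates a directed cycle. Hence no word violates all the arcs of $C^+$ while respecting the other ones. By inclusion-exclusion,
\[
\sum_{E\subseteq C^+}(-1)^{|E|}\<H-E,\pi\>=0.
\]
The graph $H-E$ is disconnected as soon as $|E|\ge2$. \qed

\subsection{The dual of the PBW basis}
A \emph{bicoloured graph} has black and white vertices, and each of its edges is an arc from a black vertex to a white one. A directed graph on $U$ is \emph{increasing} if $i<j$ for each arc $i\to j$. Every bicoloured graph has an increasing labelling, obtained by numbering the black vertices first.

In an admissible bracketing $\beta$, every bracket begins with its smallest letter and ends with its largest one. Let $G(\beta)$ be the graph having, for each bracket, an arc from its first letter to its last letter. If $\beta=[\beta',\beta'']$, it consists of $G(\beta')$, $G(\beta'')$ and the arc $\min U\to\max U$. It is therefore an increasing tree. It is bicoloured, the black vertices being the left leaves of the shape $t$ of $\beta$, and the white ones its right leaves. Its isomorphism class depends only on $t$, and is denoted by $B(t)$.

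\medskip
{\footnotesize
For instance, the arcs of $G([[1,3],[2,4]])$ are $1\to3$, $2\to4$ and $1\to4$. Among the five binary trees with four leaves, the right comb gives the star with a white centre, the left comb gives the star with a black centre, and the other three give the path.
}
\medskip

\begin{proposition}\label{prop:dual}
For admissible bracketings $\beta,\gamma$ of $U$, one has $\<G(\beta),\gamma\>=\delta_{\beta\gamma}$.
\end{proposition}

\Proof Write $\beta=[\beta',\beta'']$ and $\gamma=[\gamma',\gamma'']$. The arc $\min U\to\max U$ goes from a letter of $\gamma'$ to a letter of $\gamma''$. By Lemma \ref{lem:pair}, the pairing vanishes unless no other arc joins these two sets, that is, unless $\gamma'$ and $\beta'$ have the same letters. It is then equal to $\<G(\beta'),\gamma'\>\<G(\beta''),\gamma''\>$, and we conclude by induction. \qed

\section{The four-term relation}

\subsection{Weight systems}
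Let $n\ge2$. A \emph{weight system} of degree $n$ is a $\KK$-valued function $\omega$ on the isomorphism classes of bicoloured trees with $n$ vertices, which satisfies \eqref{eq:4T} for every connected bicoloured graph $H$ with $n$ vertices whose only cycle has four edges $e_1,e_2,e_3,e_4$, in this cyclic order.

\medskip
{\footnotesize
For $n\le5$, the relation is trivial. For $n=6$, there are ten bicoloured trees and one nontrivial relation. It is obtained by attaching a leaf to two adjacent vertices of the square, and reads
\begin{equation}\label{eq:six}
\omega(P)+\omega(D)=\omega(S^\bullet)+\omega(S^\circ).
\end{equation}
Here $P$ is the path, $D$ is the tree with two adjacent vertices of degree 3, and $S^\bullet$, $S^\circ$ are the spiders with legs of lengths $1,2,2$ and with a black or a white centre.
}
\medskip

We shall also use \eqref{eq:4T} for labelled trees. The \emph{labelled four-term relations} on $U$ are the combinations
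\[
(H-e_1)+(H-e_3)-(H-e_2)-(H-e_4),
\]
where $H$ is as above and is increasing on $U$. Going around the square in one direction, $C^+$ is $\{e_1,e_3\}$, and in the other one it is $\{e_2,e_4\}$. Hence, by \eqref{eq:cycle}, \emph{every Lie element pairs to zero with the labelled four-term relations}.

\subsection{Two reductions}

\begin{lemma}\label{lem:straight}
Modulo the labelled four-term relations, every increasing bicoloured tree $G$ on $U$ is an integer combination of the trees $G(\beta)$, with $\beta$ admissible.
\end{lemma}

\Proof We argue by induction on $|U|$, the case of one vertex being trivial. Let $m=\min U$ and $M=\max U$. Since $G$ is increasing, $m$ is black and $M$ is white. If they are not adjacent, the path between them begins with $m,w,b,w'$, where $w'$ is white and may be equal to $M$. Adding the arc $m\to w'$ gives an increasing bicoloured graph $H$ whose only cycle is a square. The corresponding relation expresses $G$ in terms of three trees which contain this arc and the path from $w'$ to $M$. In each of them, the distance from $m$ to $M$ has decreased by 2. We may thus assume that $G$ contains the arc $m\to M$.

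Removing this arc leaves two trees, on sets $U'\ni m$ and $U''\ni M$. Apply the induction hypothesis to both. A relation on $U'$ or $U''$ does not change the colours of the vertices, so it remains a labelled four-term relation when the other tree and the arc $m\to M$ are put back. We obtain a combination of trees $G([\beta',\beta''])$, and $[\beta',\beta'']$ is admissible since $m\in U'$ and $M\in U''$. \qed

\medskip
Let now $u=u_1\cdots u_n$ be a permutation, with descent set $\Des(u)$. Cut it into maximal monotone factors, two consecutive factors having one letter in common, and let $U_1,\ldots,U_r$ be their sets of letters. Given complete binary trees $t_i$ with $|U_i|$ leaves, label the leaves of $t_i$ increasingly by $U_i$. This gives admissible bracketings $\beta_i$, and we set
\[
G_u(t_1,\ldots,t_r)=G(\beta_1)\cup\cdots\cup G(\beta_r).
\]
A letter common to two factors is the maximum of both or the minimum of both. Hence this is an increasing bicoloured tree, and its isomorphism class depends only on $\Des(u)$ and on the $t_i$.

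\begin{lemma}\label{lem:ribbon}
For $\pi\in\Lie(n)$,
\begin{equation}\label{eq:ribbon}
\pi_u=(-1)^{|\Des(u)|}\sum_{t_1,\ldots,t_r}\<G_u(t_1,\ldots,t_r),\pi\>.
\end{equation}
\end{lemma}

\Proof The coefficient $\pi_u$ is the pairing of $\pi$ with the path $u_1\to\cdots\to u_n$. Reverse the arcs at the descents. By Lemma \ref{lem:cycle}, this produces the sign, and leaves the union of the increasing paths on $U_1,\ldots,U_r$.

Suppose that a tree contains a path $v_1\to\cdots\to v_k$ with $k\ge3$. Adding the arc $v_1\to v_k$ does not change the set $L$. By \eqref{eq:cycle}, the path can therefore be replaced by the sum over $1\le j<k$ of the graphs made of the arc $v_1\to v_k$ and of the two paths $v_1\to\cdots\to v_j$ and $v_{j+1}\to\cdots\to v_k$. This is the recursion which defines $G(\beta)$, so that iterating it on each $U_i$ gives \eqref{eq:ribbon}. \qed

\medskip
By these two lemmas, a Lie element which pairs to zero with all the $G(\beta)$ is zero. With Proposition \ref{prop:dual}, this shows that over any ring
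\begin{equation}\label{eq:pbw}
\pi=\sum_{\beta\ {\rm admissible}}\<G(\beta),\pi\>\,\beta\qquad\text{for all }\pi\in\Lie(n).
\end{equation}

\subsection{The Lie elements of the descent algebra}
Recall that $\Sigma_n$ is the set of elements $\pi$ such that $\pi_u$ depends only on $\Des(u)$. We identify it with $\Sym_n$, the ribbon $R_I$ being the sum of the words with descent composition $I$. The ribbons are dual to the fundamental quasi-symmetric functions $F_I$.

For an increasing graph $G$, set $\Gamma_G=\sum_{u\in L(G)}F_{\Des(u)}$. By the theory of $P$-partitions \cite{Sta,Ges}, this is the generating function of the order preserving maps from $G$ to the positive integers. It depends therefore only on the isomorphism class of $G$, and so does
\begin{equation}\label{eq:gamma}
\<G,\pi\>=\<\Gamma_G,\pi\>\qquad(\pi\in\Sigma_n).
\end{equation}

\begin{theorem}\label{th:main}
Let $n\ge 2$. Over any commutative ring, the map
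\begin{equation}
\omega\longmapsto\pi(\omega)=\sum_t\omega(B(t))\,\cc_t
\end{equation}
is an isomorphism from the weight systems of degree $n$ onto $\Lie(n)\cap\Sigma_n$. Its inverse is given by $\omega(B)=\<\Gamma_B,\pi\>$. The coefficient of the word $u$ in $\pi(\omega)$ is
\begin{equation}\label{eq:coef}
(-1)^{|\Des(u)|}\sum_{t_1,\ldots,t_r}\omega\big(G_u(t_1,\ldots,t_r)\big).
\end{equation}
\end{theorem}

\Proof Let $\pi\in\Lie(n)\cap\Sigma_n$, and set $\omega(B)=\<\Gamma_B,\pi\>$. Given $H$ as in \eqref{eq:4T}, choose an increasing labelling of it. Since $\pi$ pairs to zero with the resulting labelled relation, \eqref{eq:gamma} shows that $\omega$ is a weight system. By \eqref{eq:pbw} and \eqref{eq:gamma}, $\pi=\pi(\omega)$.

Conversely, let $\omega$ be a weight system and $\pi=\pi(\omega)$. Consider the function $G\mapsto\<G,\pi\>-\omega(G)$ on increasing bicoloured trees. It vanishes on the labelled four-term relations, and by Proposition \ref{prop:dual} it vanishes on the $G(\beta)$. It is zero by Lemma \ref{lem:straight}. Lemma \ref{lem:ribbon} now gives \eqref{eq:coef}, which depends only on $\Des(u)$. Thus $\pi\in\Sigma_n$, and $\<\Gamma_B,\pi\>=\omega(B)$ for all $B$. \qed

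\medskip
In characteristic zero, a Lie element of $\Sigma_n$ is a Lie idempotent if and only if the coefficient of the identity is $1/n$ \cite{NCSF1,NCSF2}. By \eqref{eq:coef}, the Lie idempotents of the descent algebra are therefore the $\pi(\omega)$ such that
\begin{equation}\label{eq:norm}
\sum_t\omega(B(t))=\frac1n .
\end{equation}

\medskip
{\footnotesize
For example, the two edges of a square which meet at a white vertex lie on opposite sides of \eqref{eq:4T}, and removing either of them has the same effect on the white degrees. Hence \emph{every function of the multiset of white degrees is a weight system}. The white degrees of $B(t)$ are the numbers of internal nodes on the maximal right branches of $t$. The indicator function of a partition $\lambda$ of $n-1$ thus gives the element $\DD_\lambda$ of \cite{MNT}, and the number of white vertices gives the Catalan family. The number of terms in \eqref{eq:coef} is the product of Catalan numbers which occurs in the ribbon expansions of \cite{MNT13,MNT}.
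}
\medskip

Since the ring is arbitrary, the theorem can be dualized over the integers.

\begin{corollary}
For $n\ge2$, the map $B\mapsto\Gamma_B$ identifies the free abelian group on the bicoloured trees with $n$ vertices, divided by the four-term relations, with the component of degree $n$ of $QSym_\ZZ$ modulo products.
\end{corollary}

\Proof Call these groups $W$ and $Q$. The products $F_IF_J$ are the sums $\sum_{u\in L(G)}F_{\Des(u)}$ where $G$ is a disjoint union of two directed paths, and this sum is a product for any disconnected $G$. Lemmas \ref{lem:cycle} and \ref{lem:ribbon} use only the vanishing of the pairing on disconnected graphs, so they hold for the element $\sum_uF_{\Des(u)}u$ with coefficients in $Q$. The first one shows that $W\to Q$ is well defined, and the second one that it is onto.

Next, apply Theorem \ref{th:main} to the ring $\ZZ\oplus W$, with $W^2=0$, and to the weight system $B\mapsto B$. This gives a linear map $\<\,\cdot\,,\pi\>:QSym_n\to W$ which sends $\Gamma_B$ to $B$, and which kills the products by Lemma \ref{lem:pair}. Hence $W\to Q$ is injective. \qed

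\section{The free Lie algebra on two letters}

From now on, $\KK$ is a field of characteristic zero. Let $\KK\<x,y\>$ be the free associative algebra with $x$ and $y$ primitive. For a bicoloured graph $F$, in which isolated vertices may have either colour, and for $P\in\KK\<x,y\>$, set
\begin{equation}
\<F,P\>=\sum_{u\in L(F)}P_{c(u)},
\end{equation}
where $c(u)$ is obtained from $u$ by writing $x$ for each black vertex and $y$ for each white one. Define a morphism of algebras $\iota:\Sym\to\KK\<x,y\>$ by
\begin{equation}
\iota\Big(\sum_{n\ge0}S_n\Big)=e^xe^y .
\end{equation}

The first assertion of the next theorem is a form of the equivalence between splitting and composition methods, known in numerical analysis (see \cite{McL}). It is the second one which connects it with the PBW basis.

\begin{theorem}\label{th:two}
For $n\ge2$, $\iota$ maps $\Lie(n)\cap\Sigma_n$ bijectively onto the Lie polynomials of degree $n$ in $x,y$. The preimage of $P$ is
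\begin{equation}
\sum_t\<B(t),P\>\,\cc_t .
\end{equation}
In particular, every weight system is of the form $B\mapsto\<B,P\>$ for a unique Lie polynomial $P$.
\end{theorem}

\Proof We claim that $\<\Gamma_F,f\>=\<F,\iota(f)\>$ for all bicoloured graphs $F$ and all $f\in\Sym$. If $F$ has $p$ black and $q$ white vertices, then $L(F)$ contains the $p!\,q!$ words in which the black vertices come first. Hence both sides are equal to 1 for $f=S_{p+q}$, and they vanish for the other $S_k$. Moreover, both pairings obey the rule
\[
\<F,fg\>=\sum_I\<F|_I,f\>\<F|_{I^c},g\>,
\]
where $I$ runs over the sets of vertices which receive no arc from their complement. For $\Sym$, this is the coproduct formula of $\Gamma_F$. The claim follows.

Since $e^xe^y$ is grouplike, $\iota$ is a morphism of Hopf algebras, and sends primitive elements to Lie polynomials. By the claim and Theorem \ref{th:main}, a primitive element $\pi$ of degree $n$ is equal to $\sum_t\<B(t),\iota(\pi)\>\cc_t$, so that $\iota$ is injective on these elements.

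The Hilbert series of $\Sym$ and $\KK\<x,y\>$ are $(1-z)/(1-2z)$ and $1/(1-2z)$. Both are enveloping algebras of their primitive Lie algebras. By the Poincar\'e-Birkhoff-Witt theorem, these Lie algebras have the same dimension in each degree $n\ge2$. \qed

\medskip
A polynomial of degree $p$ in $x$ and $q$ in $y$ pairs only with the trees having $p$ black and $q$ white vertices. Witt's formula then gives the following statement.

\begin{corollary}
Let $\pi=\sum_t\alpha_t\cc_t$ be in $\Sigma_n$, with $n\ge2$. For each $p$, the part of this sum over the trees $t$ with $p$ left leaves is again in $\Sigma_n$. These parts form a space of dimension
\begin{equation}
\frac1n\sum_{d\mid\gcd(n,p)}\mu(d)\binom{n/d}{p/d}.
\end{equation}
The spaces so obtained are the weight spaces of an action of $GL_2(\KK)$ by automorphisms on the primitive Lie algebra of $\Sym$ in degrees at least $2$.
\end{corollary}

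\section{A spanning version of the Catalan family}

\subsection{Idempotents indexed by two partitions}
Let $p+q=n$, with $p,q\ge1$. Let $\lambda$ be a partition with $q$ parts, and let $\mu$ be a partition with $p$ parts, zero parts being allowed in $\mu$. For a bicoloured tree $B$, let $\omega_{\lambda\mu}(B)$ be the number of ways of putting integers $k_e\ge0$ on its edges so that
\begin{itemize}
\item the sums $\sum_{e\ni v}(k_e+1)$ at the white vertices $v$ are the parts of $\lambda$,
\item the sums $\sum_{e\ni v}k_e$ at the black vertices $v$ are the parts of $\mu$.
\end{itemize}
This number is zero unless $|\lambda|=|\mu|+n-1$. Set
\begin{equation}
\DD_{\lambda\mu}=\sum_t\omega_{\lambda\mu}(B(t))\,\cc_t .
\end{equation}
If $\mu=0$, all the $k_e$ vanish, and we get back $\DD_\lambda$.

\medskip
{\footnotesize
For example, with $\lambda=(3,2,2)$ and $\mu=(2,0,0)$, the values of $\omega_{\lambda\mu}$ on the trees $P,D,S^\bullet,S^\circ$ of \eqref{eq:six} are $2,1,3,0$. The trees $P$ and $S^\bullet$ have the same white degrees $(2,2,1)$, so that this $\DD_{\lambda\mu}$ is not a combination of the $\DD_\lambda$.
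}
\medskip

\begin{theorem}\label{th:span}
Each nonzero $\DD_{\lambda\mu}$ is a positive integer multiple of a Lie idempotent of the descent algebra. The $\DD_{\lambda\mu}$ span $\Lie(n)\cap\Sigma_n$. Hence, every Lie idempotent of the descent algebra is an affine combination of these idempotents.
\end{theorem}

The proof relies on the rational functions
\begin{equation}
\rho_G=\prod_{i\to j}\frac1{z_j-z_i},
\end{equation}
where the product is over the arcs of $G$.

\begin{lemma}\label{lem:rat}
The map $G\mapsto\rho_G$ vanishes on the labelled four-term relations. The functions $\rho_{G(\beta)}$, for $\beta$ admissible on $U$, are linearly independent.
\end{lemma}

\Proof One has $\rho_{H-e}=(z_j-z_i)\rho_H$ for $e=(i\to j)$. If the square has black vertices $b,b'$ and white vertices $w,w'$, the first assertion reduces to
\[
(z_w-z_b)+(z_{w'}-z_{b'})=(z_w-z_{b'})+(z_{w'}-z_b).
\]
For the second one, suppose that $\sum d_\beta\rho_{G(\beta)}=0$, and fix a decomposition $U=U'\sqcup U''$ with $\min U\in U'$ and $\max U\in U''$. Replace $z_i$ by $\epsilon z_i$ for $i\in U'$, and by $1+\epsilon z_i$ for $i\in U''$. Each arc within $U'$ or $U''$ contributes a factor $\epsilon^{-1}$, and the other factors tend to $\pm1$ as $\epsilon\to0$.

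As in Proposition \ref{prop:dual}, the highest possible order $|U|-2$ of the pole is reached exactly when $\beta=[\beta',\beta'']$ with $\beta'$ on $U'$ and $\beta''$ on $U''$. The coefficient of $\epsilon^{2-|U|}$ is thus
\[
\sum_{\beta',\beta''}d_{[\beta',\beta'']}\,\rho_{G(\beta')}\,\rho_{G(\beta'')}=0 .
\]
The two factors involve disjoint sets of variables. By induction, all these $d_{[\beta',\beta'']}$ are zero. \qed

\medskip
\noindent{\it Proof of Theorem \ref{th:span} -- }
The four trees of a relation have the same numbers of black and white vertices, so we may fix $p$ and $q$. Label the black vertices of each tree $B$ by $1,\ldots,p$ and the white ones by $p+1,\ldots,n$. All the trees $\tau B$, for $\tau\in\SG_p\times\SG_q$, are then increasing. Expand
\[
\Phi_B=\sum_{\tau\in\SG_p\times\SG_q}\rho_{\tau B}
\quad\text{by means of}\quad
\frac1{z_j-z_i}=\sum_{k\ge0}z_i^kz_j^{-k-1}\qquad(i\le p<j).
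\]
The coefficient of $z_1^{\mu_1}\cdots z_p^{\mu_p}z_{p+1}^{-\lambda_1}\cdots z_n^{-\lambda_q}$ is $\omega_{\lambda\mu}(B)$, multiplied by the order of the stabilizer of this monomial. By the first part of Lemma \ref{lem:rat}, $\omega_{\lambda\mu}$ is a weight system, and $\DD_{\lambda\mu}\in\Sigma_n$ by Theorem \ref{th:main}. If $\DD_{\lambda\mu}\ne0$, the sum in \eqref{eq:norm} is a positive integer, whence the first assertion.

To prove that the $\omega_{\lambda\mu}$ span the weight systems, it suffices to show that a combination $\sum c_BB$ which is killed by all of them is killed by every weight system $\omega$. By symmetry, the hypothesis means that $\sum c_B\Phi_B=0$. By Lemma \ref{lem:straight}, we can write
\[
\sum_Bc_B\sum_\tau\tau B\equiv\sum_\beta d_\beta G(\beta)
\]
modulo the labelled four-term relations. Applying $\rho$ and Lemma \ref{lem:rat}, we find that all the $d_\beta$ vanish. Applying $\omega$, we get $p!\,q!\sum c_B\,\omega(B)=0$, as required. The last assertion follows from \eqref{eq:norm}. \qed

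\subsection{Multiplicative weights}
The generating series of the $\DD_\lambda$ carries one free parameter for each white degree. One might hope to do the same for both colours at once. The four-term relation shows that this is impossible.

\begin{proposition}
Let $(a_i)_{i\ge1}$ and $(b_j)_{j\ge1}$ be sequences in $\KK$, with $a_1b_1\ne0$, and let
\[
\omega(B)=\prod_{v\ {\rm white}}a_{\deg v}\prod_{v\ {\rm black}}b_{\deg v}.
\]
Then $\omega$ is a weight system in every degree if and only if one of the two sequences is geometric.
\end{proposition}

\Proof Suppose that the white vertices of the square have degrees $i+1$, $i'+1$ in $H$, and the black ones $j+1$, $j'+1$. Up to sign, the difference of the two sides of \eqref{eq:4T} is
\[
(a_ia_{i'+1}-a_{i+1}a_{i'})(b_jb_{j'+1}-b_{j+1}b_{j'})
\]
times the weights of the other vertices. All values $i,i',j,j'\ge1$ occur with the other vertices being leaves, whose weights are nonzero. The relations hold therefore if and only if one of the two factors vanishes identically. \qed

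\section{The classical idempotents}

\subsection{Dynkin}
The right Dynkin element $[1,[2,\ldots[n-1,n]\ldots]]$ is $\DD_{(n-1)}$. Its weight system is the indicator function of the star with a white centre. This is the only tree with one white vertex, and its linear extensions give $(n-1)!$ times the word $x^{n-1}y$. The corresponding Lie polynomial is thus $({\rm ad}\,x)^{n-1}(y)/(n-1)!$.

\subsection{Solomon}
The Solomon idempotent $\varphi_n$ is the term of degree $n$ of $\log\sum_kS_k$. By Theorem \ref{th:two},
\begin{equation}
\varphi_n=\sum_t\big\langle B(t),\log(e^xe^y)\big\rangle\,\cc_t .
\end{equation}
The coefficients studied in \cite{BS} are therefore read on the Hausdorff series in two letters, and they depend only on $B(t)$.

\medskip
{\footnotesize
For example, $xxy$ and $xyy$ both have coefficient $\frac1{12}$ in this series, and each of the two trees with three vertices has two linear extensions. This gives $\varphi_3=\frac16\left([[1,2],3]+[1,[2,3]]\right)$.
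}

\subsection{Klyachko}
Let $\zeta$ be a primitive $n$th root of unity, and let
\[
\kappa_n=\frac1n\sum_{u\in\SG_n}\zeta^{\maj(u)}u
\]
be the Klyachko idempotent. For an edge $e$ of a bicoloured tree $B$, let $s(e)$ be the number of vertices in the component of $B-e$ which contains the black end of $e$.

\begin{proposition}
The PBW expansion of the Klyachko idempotent is
\begin{equation}
\kappa_n=\sum_t\Bigg(\prod_{e\in B(t)}\frac1{1-\zeta^{s(e)}}\Bigg)\cc_t .
\end{equation}
\end{proposition}

\Proof Let $G$ be an increasing bicoloured tree. Choose a root, and let $G'$ be obtained by directing all the arcs towards it. The reversed arcs are those which join a white vertex $v$ to its parent, and these $v$ are exactly the vertices larger than their parent. Let $h_v$ be the size of the subtree of $v$. The hook length formula of Bj\"orner and Wachs \cite{BW} reads
\[
\sum_{u\in L(G')}q^{\maj(u)}=q^{m}\,\frac{(1-q)\cdots(1-q^n)}{\prod_v(1-q^{h_v})},
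\]
where $m$ is the sum of the $h_v$ over the vertices larger than their parent.

Cancel the factor $1-q^n$ of the root, put $q=\zeta$, and use $\prod_{0<i<n}(1-\zeta^i)=n$. By Lemma \ref{lem:cycle}, $\<G,\kappa_n\>$ is a product over the other vertices. A black vertex contributes $(1-\zeta^{h_v})^{-1}$, and a white one contributes
\[
-\zeta^{h_v}(1-\zeta^{h_v})^{-1}=(1-\zeta^{n-h_v})^{-1}.
\]
In both cases, this is $(1-\zeta^{s(e)})^{-1}$ for the edge $e$ joining $v$ to its parent. We conclude by \eqref{eq:pbw}. \qed

\subsection{A remaining question}
Theorem \ref{th:main} gives all the linear relations between the PBW coefficients of the Lie elements of $\Sigma_n$. We have not been able to decide whether these relations can force $\omega(B)=\omega(B')$ for two non-isomorphic bicoloured trees. This is a version modulo products of the problem of Hasebe and Tsujie on distinguishing trees by $\Gamma$ \cite{HT,ADM}.

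\end{document}
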